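# Ramanujan graphs are extremal for mixing: a universal Gaussian bound and the mixing time up to O(1)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lubetzky and Peres proved that simple random walk on Ramanujan graphs has cutoff with a Gaussian profile. We strengthen this in two directions. First, we determine the mixing time up to an additive constant; the expansion contains a negative term of order $\log\log n$. Second, we show that the Gaussian upper bound holds for every finite reversible Markov chain with a fixed absolute spectral gap, with optimal parameters that depend only on the second eigenvalue. In particular, the Lubetzky–Peres profile persists on absolute expanders with $\lambda_2\le 2\sqrt{d-1}+o(1/\sqrt{\log n})$, and this tolerance is sharp. We also prove that the nonbacktracking walk has a bounded cutoff window on every non-bipartite Ramanujan graph.

## 1. Introduction

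For a finite Markov chain $P$ with stationary law $\pi$, put
$$D_x(t)=\|P^t(x,\cdot)-\pi\|_{\rm TV},\qquad t_{\rm mix}(x,\varepsilon)=\min\{t:D_x(t)\le\varepsilon\}.$$
Let $\Phi$ be the standard normal distribution function.

For a $d$-regular graph on $n$ vertices, $d\ge3$, let $d=\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of the adjacency matrix $A$, and let $\lambda=\max_{i\ge2}|\lambda_i|$. Write
$$q=d-1,\quad L=\log_q n,\quad v=\frac{d-2}{d},\quad \rho_d=\frac{2\sqrt q}{d},\quad c_d=\frac{v^{3/2}}{\rho_d}.$$
The graph is non-bipartite Ramanujan exactly when $\lambda\le2\sqrt q$.

### Previous results

Lubetzky and Peres [LP] proved that simple random walk on non-bipartite Ramanujan graphs of fixed degree satisfies, uniformly in $x$,
$$D_x\big(\lfloor L/v+s\sqrt L\rfloor\big)\longrightarrow\Phi(-c_ds)\qquad(s\in\mathbb R).\tag{1}$$
For random regular graphs this is due to Lubetzky and Sly [LS]. Combined with the Berry–Esseen theorem, the estimates of [LP] locate the mixing time to within $O(\log\log n)$. The estimates of [LP, §3.3.2] give (1) when $\lambda\le2\sqrt q+o(1/\log n)$.

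Other proofs and extensions of cutoff are due to Hermon [H], Ozawa [O], Bordenave and Lacoin [BL], and Golubev and Kamber [GK]. Altschuler [A] recently proved (1) for *long-range expanders* with $\lambda_n$ bounded away from $-d$. These are the graphs in which $|B(S,r)|\ge\min\{3n/4,\,c|S|q^r\}$ for all sets $S$ and radii $r$, and they include Ramanujan graphs. His theorem gives the mixing time up to $o(\sqrt{\log n})$.

For the nonbacktracking walk, [LP] gives a window $O(\log\log n)$. Nestoridi and Sarnak [NS] proved a bounded window assuming logarithmic girth, and noted that the general Ramanujan case was unresolved.

### New results

Put
$$\ell=L-\tfrac12\log_qL .$$

**Theorem 1 (the mixing time up to a constant).** *Fix $d\ge3$ and $K\ge0$. Let $G$ be $d$-regular with $\lambda\le2\sqrt q+K/L^2$; for instance, let $G$ be any non-bipartite Ramanujan graph. For every vertex $x$ and every $t\ge1$, simple random walk satisfies*
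$$\Big|D_x(t)-\Phi\Big(\frac{\ell-vt}{\rho_d\sqrt t}\Big)\Big|\le\frac{C(d,K)}{\sqrt{\log n}}.\tag{2}$$
*Consequently, for fixed $\varepsilon\in(0,1)$ and $n\to\infty$, uniformly in $G$ and $x$,*
$$t_{\rm mix}(x,\varepsilon)=\frac{d}{d-2}\log_qn-\frac{\Phi^{-1}(\varepsilon)}{c_d}\sqrt{\log_qn}-\frac{d}{2(d-2)}\log_q\log n+O(1).\tag{3}$$
*The lower bound in (3) holds on every $d$-regular graph.*

Thus Ramanujan graphs minimize the mixing time among $d$-regular graphs up to a bounded number of steps. By (2), the error in (1) has exact order $\log\log n/\sqrt{\log n}$. Theorem 1 also applies to random $d$-regular graphs, for which $\lambda\le2\sqrt q+n^{-c}$ with high probability [HY].

The next theorem assumes no regularity and no covering tree. For $\rho\in(0,1)$ define $y>0$, $h$ and $\sigma$ by
$$\rho=1/\cosh y,\qquad h=2y\tanh y,\qquad\sigma=2y\rho .$$

**Theorem 2 (universal Gaussian bound).** *Fix $\eta>0$ and let $\rho\in[\eta,1-\eta]$. Let $P$ be any finite irreducible reversible Markov chain whose nontrivial eigenvalues lie in $[-1+\eta,\rho]$. For a state $x$ put $\Lambda=\log(1/\pi(x))$. Then for all $t\ge2$,*
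$$D_x(t)\le\Phi\Big(\frac{\Lambda-ht}{\sigma\sqrt t}\Big)+C(\eta)\,t^{-1/6}\log t.\tag{4}$$
*Hence, for fixed $\varepsilon\in(0,1)$ and $\Lambda\to\infty$,*
$$t_{\rm mix}(x,\varepsilon)\le\frac\Lambda h-\Phi^{-1}(\varepsilon)\frac{\sigma}{h^{3/2}}\sqrt\Lambda+O(\Lambda^{1/3}\log\Lambda).\tag{5}$$
*For every $\rho\in(0,1)$ there are chains with nontrivial spectrum in $[-\rho,\rho]$ and $\Lambda\to\infty$ for which (5) is an equality.*

When the nontrivial spectrum lies in $[-\rho,\rho]$, the classical $L^2$ bound has leading term $\Lambda/(2\log(1/\rho))$. This is strictly larger than $\Lambda/h$. The constant $h$ is the sharp lower bound of Gouëzel, Mathéus and Maucourant [GMM] for the asymptotic entropy of a symmetric random walk on a group with spectral radius $\rho$.

For $\rho=\rho_d$ we have $y=\frac12\log q$, $h=v\log q$ and $\sigma=\rho_d\log q$, so (4) contains the upper bound in (1). Ramanujan graphs are therefore the fastest graphs of their degree and, to second order, the slowest reversible chains with their spectral bound and their value of $\pi(x)$.

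**Theorem 3 (the sharp spectral tolerance).**

(a) *Fix $d\ge3$. The profile (1) holds, uniformly in $x$, on every sequence of $d$-regular graphs with $\lambda_n$ bounded away from $-d$ and*
$$\lambda_2\le2\sqrt q+o(1/\sqrt{\log n}).$$

(b) *Let $q\equiv1\pmod4$ be prime and let $a>0$. There is a sequence of $(q+1)$-regular graphs with $\lambda\le2\sqrt q+a/\sqrt L$ for which (1) fails.*

Part (a) covers graphs that are not long-range expanders; see the end of Section 5.

Finally, let $p_k$ be the law of the endpoint of a uniformly chosen nonbacktracking path of length $k$ from $x$.

**Theorem 4 (bounded window, with no girth assumption).** *On every non-bipartite Ramanujan graph, of any degree $d\ge3$, for every $x$ and every integer $s\ge0$,*
$$\|p_{\lceil L\rceil+s}-\pi\|_{\rm TV}\le(1+\lfloor s/2\rfloor)\,q^{-\lfloor s/2\rfloor}.$$
*The same bound holds for the nonbacktracking chain on directed edges, with $L$ replaced by $\log_q(4qdn)$.*

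Counting paths gives $\|p_k-\pi\|_{\rm TV}\ge1-dq^{k-1}/n$, and similarly on directed edges. So the cutoff window is bounded.

**Conventions.** Constants $C,c>0$ depend only on the fixed parameters. In Sections 2–4, norms and inner products are taken with respect to $\pi$, and $\pi(f)$ is the mean of $f$.

## 2. The radial walk

In this section $q>1$ may be any real number. Let $\xi_i$ be independent signs with $\mathbb P(\xi_i=1)=q/(q+1)$. Their mean is $v=(q-1)/(q+1)$ and their standard deviation is $\rho=2\sqrt q/(q+1)$. Set $R_0=0$ and $R_{t+1}=|R_t+\xi_{t+1}|$.

**Lemma 5.** *For all $t\ge1$ and real $r$,*
$$\Big|\mathbb P(R_t\le r)-\Phi\Big(\frac{r-vt}{\rho\sqrt t}\Big)\Big|\le\frac C{\sqrt t}.$$
*In particular, $\max_k\mathbb P(R_t=k)\le C/\sqrt t$.*

*Proof.* Both claims hold for $S_t=\xi_1+\dots+\xi_t$ by the Berry–Esseen theorem. The difference $R_t-S_t$ is nondecreasing, and it changes only when $R$ steps from $0$ to $1$. Hence $0\le R_t-S_t\le1-\min_{s\le t}S_s$.

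Let $r$ be an integer. If $R_t>r$ and $S_t=r-i$ with $i\ge0$, then $S_s=-i$ for some $s\le t$. Since $\mathbb P(S_s\le0)\le\mathbb E\,q^{-S_s/2}=\rho^s$, we get
$$\mathbb P(S_t\le r<R_t)\le\sum_{s=0}^t\mathbb P(S_s\le0)\,\mathbb P(S_{t-s}=r)\le\sum_{s=0}^t\frac{C\rho^s}{\sqrt{t-s+1}}\le\frac C{\sqrt t}.\qquad\square$$

Now take $q=d-1$. Then $R_t$ is the distance from the root of simple random walk on the $d$-regular tree. Given $R_t=k$, that walk is uniform on the sphere of radius $k$. Projecting to a $d$-regular graph, as in [LS, LP], gives
$$P^t(x,\cdot)=\sum_k\mathbb P(R_t=k)\,p_k.\tag{6}$$
Testing against the ball $B(x,r)$ gives
$$D_x(t)\ge\mathbb P(R_t\le r)-|B(x,r)|/n,\qquad\text{where }|B(x,r)|\le3q^r.\tag{7}$$

## 3. Proofs of Theorems 1 and 4

### 3.1 A contracting recursion

The $L^2$ estimate for $p_k$ in [LP] loses a factor $k$ at the edge of the spectrum. We cancel this factor by subtracting $p_{k-2}/q$, and we control the subtracted term in $L^1$. The difference involves only the Chebyshev polynomials of the first kind $T_k$, which were used to bound distances in [LPS, NS, A].

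Let $K_k$ be the matrix counting nonbacktracking paths of length $k$, and let $\mathsf T_k=T_k(A/(2\sqrt q))$. The standard generating functions are
$$\sum_{k\ge0}K_kz^k=\frac{1-z^2}{1-Az+qz^2},\qquad 1+2\sum_{k\ge1}q^{k/2}\mathsf T_kz^k=\frac{1-qz^2}{1-Az+qz^2}.$$
Multiply the first by $1-qz^2$ and the second by $1-z^2$. Comparing coefficients gives
$$K_k-qK_{k-2}=2q^{k/2-1}(q\mathsf T_k-\mathsf T_{k-2})\qquad(k\ge3).$$

Put $\phi_k=np_k-1$. Then $\|\phi_k\|_1\le2$, and $\phi_k=K_k\phi_0/(dq^{k-1})$ for $k\ge1$. The function $\phi_0$ has mean zero and $\|\phi_0\|_2\le\sqrt n$. Therefore
$$\phi_k=q^{-1}\phi_{k-2}+e_k,\qquad\|e_k\|_2\le2M\,q^{(L-k)/2}\qquad(k\ge3),\tag{8}$$
where $M$ is any bound for the norms of $\mathsf T_0,\dots,\mathsf T_k$ on mean-zero functions.

On a Ramanujan graph we may take $M=1$. Under the hypothesis of Theorem 1 we have $\lambda\le2\sqrt q\cosh(\sqrt K/L)$, so we may take $M=\cosh(4\sqrt K)$ for all $k\le4L$.

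Iterating (8), for $k-2j\ge1$,
$$\phi_k=q^{-j}\phi_{k-2j}+e_{k,j},\qquad\|e_{k,j}\|_2\le2Mj\,q^{(L-k)/2}.\tag{9}$$

### 3.2 Proof of Theorem 4

Take $k=\lceil L\rceil+s$, $j=\lfloor s/2\rfloor$ and $M=1$ in (9). Then $\frac12\|\phi_k\|_1\le(1+j)q^{-j}$, which is the first claim.

For directed edges, let $B$ be the nonbacktracking matrix. By [LP, Propositions 3.1 and 4.1], its restriction to mean-zero functions is unitarily equivalent to a direct sum of scalars $\pm1$ and blocks
$$\begin{pmatrix}\theta&b\\0&\bar\theta\end{pmatrix},\qquad|\theta|=\sqrt q,\quad|b|=q-1.$$
Note that $\theta^k-q\theta^{k-2}=\theta^{k-1}(\theta-\bar\theta)$. Hence the corresponding block of $B^k-qB^{k-2}$ has off-diagonal entry $b(\theta^{k-1}+\bar\theta^{k-1})$. By continuity this also holds for real $\theta$.

So $B^k-qB^{k-2}$ and its adjoint have norm at most $4q^{(k+1)/2}$ on mean-zero functions. The transition matrix is $B/q$, and there are $dn$ states. The centered densities of the edge chain thus satisfy (8) with $M=1$ and $q^L$ replaced by $4qdn$. The same iteration applies. $\square$

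### 3.3 Proof of Theorem 1

We may assume that $n$ is large. Fix $t\in[\ell,4L]$, and write $a_k=\mathbb P(R_t=k)$ and $F(r)=\mathbb P(R_t\le r)$. Since $q^\ell=n/\sqrt L$, (7) gives, on every $d$-regular graph and in fact for every $t$,
$$D_x(t)\ge F(\ell)-3/\sqrt L.\tag{10}$$

For the upper bound, take a real $r\ge\ell$ with $F(r)>0$. For each integer $k\in(r,t]$, apply (9) with $j=\lceil(k-r)/2\rceil$. Multiply by $a_k\le C/\sqrt L$ and sum over $k$. This gives $\sum_{k>r}a_k\phi_k=U_1+U_2$, where
$$\|U_1\|_1\le\frac C{\sqrt L},\qquad\|U_2\|_2^2\le\frac{Cq^{L-r}}L=\frac{Cq^{\ell-r}}{\sqrt L}.$$
By (6),
$$nP^t(x,\cdot)-1=\sum_{k\le r}a_k\,np_k+U_1+\big(U_2-F(r)\big).$$
The distance $D_x(t)$ is the mean of the positive part of the left side. Using $(b-a)^+\le b^2/(4a)$ for $a>0$ on the last term, we obtain
$$D_x(t)\le F(r)+\frac C{\sqrt L}\Big(1+\frac{q^{\ell-r}}{F(r)}\Big).\tag{11}$$

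Choose $r=\ell+j$, where now $j\ge0$ is the least integer with $F(\ell+j)\ge q^{-j}$. The bracket in (11) is then at most $2$. We claim that
$$F(\ell+j)\le F(\ell)+C/\sqrt L.\tag{12}$$

This is trivial if $j=0$. Otherwise put $i=j-1$, so that $F(\ell+i)<q^{-i}$ and $F(\ell+j)\le F(\ell+i)+C/\sqrt L$. If $q^{-i}\le L^{-1/2}$, then (12) follows. If not, Lemma 5 gives
$$\Phi\Big(\frac{\ell+i-vt}{\rho_d\sqrt t}\Big)\le Cq^{-i}.$$
Since $\Phi'\le C\sqrt\Phi$ on $\mathbb R$, Lemma 5 and the mean value theorem give
$$F(\ell+i)-F(\ell)\le C(1+iq^{-i/2})/\sqrt L\le C/\sqrt L.$$
This proves (12).

Now (10)–(12) and Lemma 5 give (2) for $t\in[\ell,4L]$. For $t<\ell$ we have $F(\ell)=1$, and both terms on the left of (2) are $1-O(L^{-1/2})$. For $t>4L$, note that both terms are nonincreasing in $t$ and are $O(L^{-1/2})$ at $t=\lfloor4L\rfloor$, because $v\ge1/3$. This proves (2).

The function $z(t)=(\ell-vt)/(\rho_d\sqrt t)$ is decreasing, with $|z'(t)|\asymp L^{-1/2}$ for $t\asymp L$. So $t_{\rm mix}(x,\varepsilon)$ is within $O(1)$ of the solution of $z(t)=\Phi^{-1}(\varepsilon)$. That solution is $\ell/v-\Phi^{-1}(\varepsilon)\sqrt L/c_d+O(1)$, which gives (3). The lower bound used only (10) and Lemma 5. $\square$

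## 4. Proof of Theorem 2

Applying a spectral bound to the square root of a density yields a lower bound on entropy production. This idea is due to Ledrappier; it was sharpened in [GMM] and used for cutoff in [O]. We prove a version localized to a slowly varying window of values of the log-density, accurate to second order. We then iterate it in the manner of Lindeberg's proof of the central limit theorem.

Put
$$\alpha=1+y\coth y,\qquad\beta=\alpha\cosh y-y\sinh y>0.$$
Then
$$2(\alpha-\beta\rho)=h,\qquad h(\alpha-1)=2y^2=\tfrac12(\sigma^2+h^2).\tag{13}$$
Moreover,
$$z\sinh z+\beta-\alpha\cosh z\ge0\qquad(z\ge0),\tag{14}$$
because the left side vanishes at $y$ and has derivative $(z\coth z-y\coth y)\sinh z$.

### 4.1 Localized entropy production

**Lemma 6.** *Let $\Gamma\in C^3(\mathbb R)$ satisfy $\Gamma'\ge0$ and $|\Gamma'''|\le\kappa$, and put $\psi(m)=\Gamma'(m-\alpha)$. Let $g>0$ satisfy $\pi(g)=1$, and put $\chi=\sqrt{g\,\psi(\log g)}$. Then*
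$$\langle(I-P)g,\Gamma(\log g)\rangle\ge h\,\pi(\chi^2)-C\pi(\chi)^2-C\kappa.$$

*Proof.* We have $0\le\psi(m)+s\psi'(m)+\kappa s^2/2$ for all $s$, so $(\psi')^2\le2\kappa\psi$ (Glaeser's inequality). Consequently, for all real $a,b$,
$$\big(\sqrt{\psi(a)}-\sqrt{\psi(b)}\big)^2\le\tfrac\kappa2(a-b)^2,\qquad\psi(a)\le2\psi(b)+\kappa(a-b)^2.\tag{15}$$

For $m\in\mathbb R$ and $z\ge0$ write $\psi_\pm=\psi(m\pm z)$. We claim that
$$\sinh z\int_{m-z}^{m+z}\Gamma'+2\beta\sqrt{\psi_+\psi_-}\ \ge\ \alpha(e^z\psi_++e^{-z}\psi_-)-C\kappa\cosh z.\tag{16}$$

*Case $z\le12\alpha$.* Taylor's theorem and the first inequality in (15) give
$$\begin{aligned}
\int_{m-z}^{m+z}\Gamma'&=2z\big(\psi(m)+\alpha\psi'(m)\big)+O(\kappa),\\
2\sqrt{\psi_+\psi_-}&=\psi_++\psi_-+O(\kappa)=2\psi(m)+O(\kappa),\\
e^z\psi_++e^{-z}\psi_-&=2\psi(m)\cosh z+2\psi'(m)\,z\sinh z+O(\kappa).
\end{aligned}$$
On substituting into (16), the terms in $\psi'(m)$ cancel; this is the purpose of the shift by $\alpha$. What remains is $2\psi(m)(z\sinh z+\beta-\alpha\cosh z)+O(\kappa)$. So (16) follows from (14).

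*Case $z>12\alpha$.* Restrict the integral to $[m+z-24\alpha,\,m+z]$. On this interval $\Gamma'\ge\psi_+/2-C\kappa$, by (15). Since $\sinh z\ge e^z/4$, the left side of (16) is at least $3\alpha e^z\psi_+-C\kappa\cosh z$. Also $\psi_-\le2\psi_++4\kappa z^2$, so
$$\alpha(e^z\psi_++e^{-z}\psi_-)\le3\alpha e^z\psi_++C\kappa.$$
This proves (16).

Now let $(X,X')$ be one step of the stationary chain. Write the two values $\log g(X)$, $\log g(X')$ as $m\pm z$ with $z\ge0$. Multiply (16) by $e^m$ and take expectations. By reversibility, and since $\mathbb E[e^m\cosh z]=\pi(g)=1$, we obtain
$$\langle(I-P)g,\Gamma(\log g)\rangle+2\beta\langle P\chi,\chi\rangle\ge2\alpha\,\pi(\chi^2)-C\kappa.$$
The spectral hypothesis gives $\langle P\chi,\chi\rangle\le\rho\,\pi(\chi^2)+\pi(\chi)^2$. Now apply (13). $\square$

### 4.2 Proof of (4)

Let $N$ be a large integer and put $W=N^{1/3}$. Let $f_j=P^j(x,\cdot)/\pi$. Then $f_{j+1}=Pf_j$ and $f_j\le e^\Lambda$.

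**Step 1: smoothing in time.** Put
$$w_j=\binom{j+2}2W^{-3}(1-1/W)^j\quad(j\ge0),\qquad w_{-1}=0.$$
This is the law of a sum of three independent geometric variables. Define $g_s=\sum_jw_jf_{s+j}$. Then $0<g_s\le e^\Lambda$, $\pi(g_s)=1$ and $g_{s+1}=Pg_s$.

We have $|w_{j-1}/w_j-1|\le\frac2{j+2}+\frac1{W-1}$ and $\sum_jw_j(j+2)^{-2}\le W^{-2}$. Since $g_{s+1}-g_s=\sum_j(w_{j-1}-w_j)f_{s+j}$, Cauchy–Schwarz gives
$$\pi\Big(\frac{(g_{s+1}-g_s)^2}{g_s}\Big)\le\sum_j\frac{(w_{j-1}-w_j)^2}{w_j}\le\frac C{W^2}.\tag{17}$$

**Step 2: test functions.** For real $r\ge0$ let $V_r=\sqrt N+\sigma^2r$, and define
$$\Gamma_r(m)=\Phi\Big(\frac{m-W-hr}{\sqrt{V_r}}\Big),\qquad\Theta_r(m)=\int_0^\infty e^{-u}\,\Gamma_r(m-u)\,du,\qquad\Psi_r(a)=a\,\Theta_r(\log a).$$
Then $\Gamma_r=\Theta_r+\Theta_r'$, so $\Psi_r'(a)=\Gamma_r(\log a)$. For each fixed $k$, the $k$-th derivatives in $m$ of $\Gamma_r$ and $\Theta_r$ are uniformly $O(V_r^{-k/2})$.

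We have $\partial_r\Theta_r=-h\Theta_r'+\frac12\sigma^2\Theta_r''$. A second-order Taylor expansion in $r$ therefore gives
$$\Theta_{r+1}=\Theta_r-h\Theta_r'+\tfrac12(\sigma^2+h^2)\Theta_r''+O(V_r^{-3/2}).$$
A Taylor expansion in $m$ gives
$$\Gamma_r'(m-\alpha)=\Theta_r'(m)-(\alpha-1)\Theta_r''(m)+O(V_r^{-3/2}).$$
By (13), uniformly in $m$,
$$\Theta_r(m)-h\,\Gamma_r'(m-\alpha)=\Theta_{r+1}(m)+O(V_r^{-3/2}).\tag{18}$$

Also $0\le\Psi_r''(a)\le V_r^{-1/2}/a$. Hence, for $a,b>0$,
$$\Psi_r(b)-\Psi_r(a)-\Psi_r'(a)(b-a)\le\frac{b\log(b/a)-b+a}{\sqrt{V_r}}\le\frac{(b-a)^2}{a\sqrt{V_r}}.\tag{19}$$

**Step 3: iteration.** Apply Lemma 6 with $g=g_s$, $\Gamma=\Gamma_r$ and $\kappa=CV_r^{-3/2}$. We first check that $\pi(\chi)$ is small. Where $g_s>N^2$, we have $\chi\le\sqrt{g_s}\le g_s/N$. Where $g_s\le N^2$, we have $\log g_s\le W/2$, and so
$$\chi^2\le N^2\exp\Big(-\frac{(W/2+hr)^2}{2V_r}\Big)\le N^2e^{-cN^{1/6}}.$$
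Thus $\pi(\chi)\le C/N$.

Combining (19), (17), Lemma 6 and (18), in that order, gives
$$\pi(\Psi_r(g_{s+1}))\le\pi(\Psi_{r+1}(g_s))+C\big(V_r^{-3/2}+W^{-2}V_r^{-1/2}+N^{-2}\big).$$
Take $r=N-1-s$ and sum over $0\le s<N$. The three error terms sum to $O(N^{-1/4})$, $O(N^{-1/6})$ and $O(N^{-1})$. Since $\Theta_N\le\Gamma_N$ and $g_0\le e^\Lambda$,
$$\pi(\Psi_0(g_N))\le\Gamma_N(\Lambda)+CN^{-1/6}.$$
Moreover, $\Psi_0(a)\ge\Gamma_0(2W)(a-e^{2W})^+$, and $\Gamma_0(2W)=\Phi(N^{1/12})\ge1-C/N$. Therefore
$$\pi\big((g_N-e^{2W})^+\big)\le\Gamma_N(\Lambda)+CN^{-1/6}.\tag{20}$$

**Step 4: removing the smoothing.** Let $J=\lceil W\log N\rceil$. Then
$$\sum_{j\ge J}w_j\le3(1-1/W)^{J/3}\le3N^{-1/3},\qquad w_j\ge N^{-3}\ge e^{-W}\quad(j<J).$$
The function $a\mapsto(a-e^{2W})^+$ is superadditive on $[0,\infty)$. Hence
$$(g_N-e^{2W})^+\ge\sum_{j<J}w_j\,(f_{N+j}-e^{3W})^+.$$
By Jensen's inequality, $\pi((f_k-e^{3W})^+)$ is nonincreasing in $k$. So (20) implies
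$$\pi\big((f_{N+J}-e^{3W})^+\big)\le\Gamma_N(\Lambda)+CN^{-1/6}.$$

The remaining part of the density, $\min(f_{N+J},e^{3W})$, has $L^2$ norm at most $e^{3W/2}$. After $k=\lceil2W/\eta\rceil$ further steps, its $L^2$ distance from its mean is at most $(1-\eta)^ke^{3W/2}\le e^{-W/2}$. Consequently,
$$D_x(N+J+k)\le\Phi\Big(\frac{\Lambda-W-hN}{\sqrt{V_N}}\Big)+CN^{-1/6}.$$

Given a large $t$, take $N=t-\lceil2t^{1/3}\log t\rceil$. Then
$$N+J+k\le t,\qquad W+hN=ht+O(t^{1/3}\log t),\qquad V_N=\sigma^2t\,(1+O(t^{-1/2})).$$
Since $D_x$ is nonincreasing, and $\Phi'(z)$ and $z\Phi'(z)$ are bounded, (4) follows uniformly in $\Lambda$. Bounded values of $t$ are absorbed in the constant. Solving for $t$, as at the end of Section 3.3, gives (5).

### 4.3 Sharpness

Put $q=e^{2y}$, so that $h=v\log q$ and $\sigma=\rho\log q$ in the notation of Section 2. Consider the biased walk on $\{0,\dots,k\}$ given by
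$$X_0=0,\qquad X_{t+1}=\min\{k,\max\{0,X_t+\xi_{t+1}\}\}.$$
It is reversible with $\pi(i)\propto q^i$, so $\Lambda=k\log q+O(1)$.

The discrete gradient of a nonconstant eigenfunction is an eigenvector, with the same eigenvalue, of the tridiagonal matrix with zero diagonal and off-diagonal entries $q/(q+1)$ and $1/(q+1)$. That matrix is similar to $\rho/2$ times the adjacency matrix of a path. So the nontrivial spectrum lies in $[-\rho,\rho]$.

Since $X_t\le R_t$, we have $D_0(t)\ge\mathbb P(R_t\le k-\log_qk)-1/k$. Lemma 5 now gives the reverse inequality in (5). $\square$

## 5. Proof of Theorem 3

### Part (a)

Apply Theorem 2 with $\Lambda=L\log q$ and $\rho=\rho_d+o(L^{-1/2})$. Since $h$ and $\sigma$ are smooth functions of $\rho$,
$$h=v\log q+o(L^{-1/2}),\qquad\sigma=\rho_d\log q+o(1).$$
At $t=\lfloor L/v+s\sqrt L\rfloor$, the right side of (4) therefore tends to $\Phi(-c_ds)$. The matching lower bound is (10) with Lemma 5.

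### Part (b)

We insert a region of slightly reduced growth into a Ramanujan graph. The idea of gluing a gadget into a high-girth Ramanujan graph comes from [K, AGS].

By [LPS], there are arbitrarily large non-bipartite $(q+1)$-regular Ramanujan graphs $H$ with girth at least $\frac23L_0$, where $L_0=\log_q|H|$. Fix $\theta\in(0,1)$ and $a>0$. Let $m$ be the least positive integer such that
$$\tau:=q^{-m}/m\le\tfrac14q^{-5/2}\,aL_0^{-\theta}.$$
Then $\tau\asymp L_0^{-\theta}$ and $m\asymp\log L_0$. Put $r=\lfloor L_0/10\rfloor$ and $k=\lfloor r/m\rfloor$.

**Construction.** Take a complete $q$-ary tree with $m$ levels, with its leaves at height $1$ and its root at height $m$. Give each leaf $q$ free half-edges. Join two sibling leaves $u,u'$ by a *lateral* edge, using one half-edge of each. Call the result a *block*. It has $q^m-2$ free half-edges.

Start from a vertex $x$ with $d$ free half-edges. In each of $k$ rounds, attach the root of a new block to every free half-edge. The resulting *core* has depth $km$. It has $M=d(q^m-2)^k\le dq^r$ free half-edges and at most $M$ vertices.

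Choose greedily $M/d$ vertices of $H$ at mutual distances greater than $2r+1$. This is possible because $Mq^{2r+1}=O(|H|^{3/10})$. Delete these vertices, and match the $M$ freed half-edges with those of the core.

The result $G$ is simple and $d$-regular, with $n=(1+o(1))|H|$ vertices. Let $I$ be the $r$-neighbourhood of the core. Then $|I|=O(n^{1/5})$. The graph induced on $I$ is a tree rooted at $x$, together with the lateral edges.

**Growth.** For $R\ge km$,
$$|B(x,R)|\le2Mq^{R-km}\le2d\,q^Re^{-2km\tau}\le Cq^{R-cL^{1-\theta}}.\tag{21}$$

**The spectrum near the core.** From now on, norms are taken with respect to counting measure. Assign a weight $s_w>0$ to each $w\in I\setminus\{x\}$. For a tree edge from a parent $w$ to a child $w'$, use
$$2|f(w)f(w')|\le\frac{s_{w'}}{\sqrt q}f(w)^2+\frac{\sqrt q}{s_{w'}}f(w')^2.$$
For a lateral edge, use $2|f(u)f(u')|\le f(u)^2+f(u')^2$. For $f$ supported on $I$, summing gives $|\langle Af,f\rangle|\le\sqrt q\sum_wE(w)f(w)^2$, where
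$$E(w)=\frac1{s_w}+\frac1q\sum_{w'\text{ child of }w}s_{w'}+\frac{\mathbf 1\{w\text{ is on a lateral edge}\}}{\sqrt q}.$$
The first term is omitted for $w=x$.

Put $b_1=1/3$ and $b_j=1/(q^{j-2}+1)$ for $j\ge2$. Let $\zeta=b_m/m\le q^2\tau$. In each block, call $u$, $u'$ and their ancestors within the block *special*. For $w$ at height $j$ in a block, set
$$s_w=1+b_j\mathbf 1\{w\text{ special}\}-j\zeta.$$
Outside the core set $s_w=1$. Roots of blocks also have weight $1$, so every child of a height-one vertex has weight $1$.

Clearly $E\le2$ at $x$ and outside the core. Within a given block, first omit the terms $j\zeta$. Then $E=2$ at the nonspecial vertices. At special vertices of heights $1$, $2$ and $j\ge3$, the values of $E$ are respectively
$$\frac74-\frac1q+\frac1{\sqrt q},\qquad\frac53+\frac2{3q},\qquad2-\frac1{q^{j-2}+2}+\frac1{q^{j-2}+q}.$$
Each is at most $2$.

Now restore the terms $j\zeta$. At height $j$, this raises $1/s_w$ by at most $j\zeta+2(j\zeta)^2$ and lowers the children's contribution by $(j-1)\zeta$. Since $m^2\zeta\to0$, we get $E\le2+2\zeta$ everywhere when $H$ is large. Hence
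$$|\langle Af,f\rangle|\le2\sqrt q\,(1+\zeta)\|f\|^2\qquad\text{for }f\text{ supported on }I.\tag{22}$$

**The spectrum of $G$.** We use the standard IMS localization formula. Let $\sum_wf(w)=0$ and $\|f\|=1$. Put
$$\omega(w)=\tfrac\pi2\min\{1,\operatorname{dist}(w,\text{core})/r\},\qquad f_1=f\cos\omega,\qquad f_2=f\sin\omega.$$
Then $\|f_1\|^2+\|f_2\|^2=1$. Summing over ordered adjacent pairs,
$$\langle Af,f\rangle-\langle Af_1,f_1\rangle-\langle Af_2,f_2\rangle=\sum_{w\sim w'}f(w)f(w')\big(1-\cos(\omega(w)-\omega(w'))\big)=O(r^{-2}).$$

The function $f_1$ is supported on $I$, so (22) applies to it. The function $f_2$ vanishes on the core, so it extends by zero to a function on $H$ with the same quadratic form. Also $|\sum f_2|=|\sum(f-f_2)|\le\sqrt{|I|}$. Since $H$ is Ramanujan,
$$|\langle Af_2,f_2\rangle|\le2\sqrt q\,\|f_2\|^2+d|I|/|H|.$$
It follows that, for large $H$,
$$\lambda(G)\le2\sqrt q\,(1+q^2\tau)+O(L^{-2})\le2\sqrt q+aL^{-\theta}.$$

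**Conclusion.** Take $\theta=1/2$. By (21), the ball of radius $L+\frac c2\sqrt L$ about $x$ has $o(n)$ vertices. By (7) and Lemma 5,
$$\liminf_{n\to\infty}D_x(\lfloor L/v\rfloor)\ge\Phi\Big(\frac{c\sqrt v}{2\rho_d}\Big)>\frac12.$$
So (1) fails at $s=0$. $\square$

With $\theta=3/4$, the same construction gives graphs that satisfy the hypothesis of part (a). By (21) with $R=\lfloor L/2\rfloor$, they are not long-range expanders.
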